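\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{Claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[The size of the jumps of entropy]{The size of the jumps of entropy for $C^r$ interval and circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the upper limit of the topological entropy at a $C^r$ map of the interval or of the circle. The formula involves only the entropy of the map and its Lyapunov exponents on the recurrent pieces which contain a flat critical point. It follows that, for integer $r$, every jump of entropy is realized by homoclinic tangencies of order $r$, which answers a question of Burguet. For other values of $r$ this holds at limits of smooth maps and fails in general. The main tool is a $C^r$ connecting lemma for pseudo-orbits in dimension one.
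\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be $[0,1]$ or $\mathbb{R}/\mathbb{Z}$, let $1\leq r<\infty$, and let $C^r(M)$ be the space of $C^r$ self-maps of $M$, with the H\"older norm when $r$ is not an integer. The topological entropy is lower semicontinuous on this space \cite{Mi2,LM}, so it can only jump upwards. Our purpose is to compute these jumps.

Write $\lambda(\mu)=\int\log|f'|\,d\mu$ for the Lyapunov exponent of an ergodic measure, $\lambda(p)$ for that of a periodic point, and
$$R(f)=\lim_n\frac1n\log^+\|(f^n)'\|_\infty=\sup_\mu\max(0,\lambda(\mu)).$$
Y.~Yomdin \cite{Yom} showed that the jump at $f$ is at most $R(f)/r$. D.~Burguet \cite{Bu1} improved this to
\begin{equation}\label{bur}
\limsup_{g\to f}h_{top}(g)\leq\max\left(h_{top}(f),\frac{R(f)}{r}\right),
\end{equation}
and later proved continuity of the entropy at surface diffeomorphisms with large entropy \cite{Bu2}. A.~Delplanque and H.~Li \cite{DL} obtained a refinement of \eqref{bur} for sequences of measures, with the same threshold $R(f)/r$. When $h_{top}(f)<R(f)/r$ these results do not decide whether a jump occurs.

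The known jumps come from tangencies \cite{Mi1,Buz,Bu1}. As in \cite{Bu1}, we say that $f$ has a \textbf{homoclinic tangency of order $r$} at a repelling periodic point $p$ if the unstable manifold $W^u(p)$ of its orbit $\Or(p)$ contains a point $c$ which is eventually mapped to $p$ and satisfies $f(x)-f(c)=o(|x-c|^r)$. Burguet asked \cite[Question 1.2]{Bu1} whether every discontinuity point $f$ of the entropy is a limit of maps having such a tangency at points $p_n$, and whether $\limsup_{g\to f}h_{top}(g)=\limsup_n\lambda(p_n)/r$.

We treat together the two modes of convergence considered in \cite{Bu1}. Each comes with an integer $k$.
\begin{itemize}
\item[(S)] $g\to f$ in the $C^r$ topology, and $k=\lfloor r\rfloor$. If $r$ is not an integer, we assume that $f$ is a $C^r$ limit of $C^\infty$ maps.
\item[(W)] $r>1$, $g\to f$ in the $C^1$ topology while staying $C^r$ bounded, and $k=\lceil r\rceil-1$. Here $f\in C^r(M)$ is arbitrary, and the upper limit is the supremum over all such sequences.
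\end{itemize}
In both cases $g\to f$ in $C^k$. We call $c$ a \textbf{flat point} of $f$ if $f'(c)=\dots=f^{(k)}(c)=0$.

The relevant exponents will be those of the chain recurrence classes containing a flat point, up to two corrections. The first concerns intervals of periodic points: a pseudo-orbit can cross such an interval in both directions, whereas an orbit of a $C^1$ close map cannot. Let $N$ be the set of points of $M\setminus\partial M$ near which some iterate of $f$ is the identity. Let $(\xi^n)_n$ be a sequence of periodic pseudo-orbits of $f$ whose errors tend to zero. An \textbf{$m$-string} of a pseudo-orbit $(x_i)$ is a finite sequence $x_i,x_{i+m},\dots,x_{i+lm}$. If $x\in N$ and $f^m=\id$ near $x$, we write $x\in N^+$ when, for every small $\eta>0$, infinitely many $\xi^n$ have an $m$-string in $[x-2\eta,x+2\eta]$ going from the left of $x-\eta$ to the right of $x+\eta$. This does not depend on $m$. We define $N^-$ symmetrically.

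\begin{defi}
A \textbf{circuit} of $f$ is the Hausdorff limit of a sequence of periodic pseudo-orbits, with errors tending to zero, for which $N^+\cap N^-=\emptyset$.
\end{defi}

If $f$ has no interval of periodic points, the maximal circuits are just the chain recurrence classes.

The second correction concerns the endpoints of $[0,1]$. A periodic orbit $O\subset K\cap\partial M$ is \textbf{screened} in the circuit $K$ if there is no flat point $c\in K$ with $f(c)\in\partial M$ and $f^2(c)\in O$. For an ergodic measure $\mu$ on $K$ we let $\lambda_K(\mu)=\lambda(\mu)/2$ if $\mu$ is carried by a screened orbit, and $\lambda_K(\mu)=\lambda(\mu)$ otherwise. Finally,
$$R_k(f):=\sup_{K,\mu}\max(0,\lambda_K(\mu)),$$
where $K$ ranges over the circuits which contain a flat point and $\mu$ over the ergodic measures on $K$. If there is no such circuit, $R_k(f)=0$.

\begin{mainthm}
Let $f$ be a $C^r$ interval or circle map, $1\leq r<\infty$. In each of the settings {\rm(S)} and {\rm(W)},
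$$\limsup_{g\to f}h_{top}(g)=\max\left(h_{top}(f),\frac{R_k(f)}{r}\right).$$
Moreover, if $R_k(f)>0$, there are maps $f_n\to f$ having a homoclinic tangency of order $r$ at repelling periodic points $p_n$ with $\lambda(p_n)\to R_k(f)$.
\end{mainthm}

Thus the entropy is continuous at $f$ if and only if $h_{top}(f)\geq R_k(f)/r$. Since $R_k(f)\leq R(f)$ we recover \eqref{bur}, which turns out to be an equality for every transitive circle map with a flat point. The factor $1/2$ does occur, as the Appendix shows. Both parts of Burguet's question have a positive answer in the setting (S), in particular for every integer $r$. For the other values of $r$, the assumption made in (S) cannot be removed.

\begin{prop}\label{holder}
If $r>1$ is not an integer, the entropy has a discontinuity point in $C^r([0,1])$ which is not a $C^r$ limit of maps with a homoclinic tangency of order $r$.
\end{prop}

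For the $C^r$ topology at maps which are not limits of smooth maps, we only obtain the upper bound given by (W).

The upper bound is proved in Section 2. As in \cite{BR,Bu1} we separate short returns, which pass to the limit, from long excursions, which are controlled by smoothness. We use a finite partition and the $1/r$-variation instead of Hofbauer diagrams. Section 3 contains the connecting lemma. It is a relative of the $C^1$ lemma of Bonatti and Crovisier \cite{BC} and of the one-dimensional closing lemmas of Young \cite{You} and of Blokh and Misiurewicz \cite{BM}. In Section 4 we create the tangencies and conclude with the classical construction of small horseshoes \cite{Mi1,Buz,Ru,Bu1}. Proposition \ref{holder} is proved in Section 5.

\section{The upper bound}

We will use the following properties of circuits several times.

\medskip
\textbf{Fact 0:} A circuit $K$ satisfies $f(K)=K$. If $O\subsetneq K$ is a periodic orbit, its multiplier has modulus at least one. If moreover $O$ is repelling, some point of $K\setminus O$ is mapped into $O$.
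\medskip

Indeed, pseudo-orbits with small errors cannot escape from an attracting orbit. They can get very close to a repelling orbit only by arriving there in one step from outside a fixed neighborhood.

In this section $g_n\to f$ and $h_{top}(g_n)\to H>h_{top}(f)$. We prove that $H\leq R_k(f)/r$, passing freely to subsequences.

\subsection{A circuit carrying the entropy}

A $d$-horseshoe of $G$ is a compact interval $J$ together with $d$ compact subintervals with disjoint interiors, each mapped by $G$ onto $J$. It forces $h_{top}(G)\geq\log d$. Conversely, if $h_{top}(g)>0$, then $h_{top}(g)$ is the supremum of $\frac1a\log d$ over the $d$-horseshoes of the iterates $g^a$ \cite{Mi2,LM}.

\begin{lem}\label{var}
Let $g$ be a $C^1$ map with positive entropy and let $\epsilon>0$. There is a periodic orbit of $g$ whose $\epsilon$-neighborhood $U$ satisfies
$$\int_{\bigcap_{0\leq j<l}g^{-j}U}|(g^l)'|\,dx\geq e^{l(h_{top}(g)-\epsilon)}$$
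for all large multiples $l$ of some integer.
\end{lem}

\begin{proof}
Take a $d$-horseshoe of $G=g^a$ and $1<d'<d$ with $\frac1a\log d'>h_{top}(g)-\epsilon$. Choose intervals $J_w$, indexed by words, with $J_{wi}\subset J_w$ and $G(J_{iw})=J_w$, and with disjoint interiors for words of equal length. Let $\eta>0$ be such that $|g^j(I)|<\epsilon$ whenever $|I|\leq\eta$ and $j\leq a$.

Forbid the words $w$ of length $b$ with $|J_w|>\eta$; there are at most $1/\eta$ of them. The number $n_j$ of words of length $j$ with no forbidden subword satisfies $n_{j+1}\geq dn_j-\eta^{-1}n_{j+1-b}$. For large $b$ this gives $n_{j+1}\geq d'n_j$ by induction. So the resulting subshift of finite type has an irreducible component of entropy at least $\log d'$. Take a periodic sequence of this component containing all its words of length $b$, and a corresponding periodic orbit of $g$. If $w$ is a word of the component of length $b+l$, then $g^j(J_w)\subset U$ for $j<al$, and $|G^l(J_w)|$ is bounded below independently of $w$ and $l$. We conclude by summing over $w$.
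\end{proof}

Apply the lemma to $g_n$ with $\epsilon=1/n$. We get periodic orbits $\xi^n$ and neighborhoods $U_n$, and we may assume that $\xi^n$ converges to a compact set $K$. We may also assume that the sign of $g_n^m(y)-y$ is eventually constant whenever $y$ is rational and $f^m=\id$ near $y$. As $g_n^m$ is increasing near $y$, an $m$-string can cross $y$ only in the direction given by this sign. Hence $N^+\cap N^-=\emptyset$ and $K$ is a circuit.

\subsection{Main proposition}

Given $E\subset\partial M$, let $\psi=\dist(\cdot,E)^{-1/2}$, with $\psi=1$ if $E=\emptyset$. We measure intervals by $\ell(I)=\int_I\psi\,dx\geq|I|$. A \textbf{lap} of $g$ in an open interval $I$ is a component of $I\cap\{g'\neq0\}$. For $0<s\leq1$ and $x\in K$ put
$$a_s(x)=\limsup_{n\to\infty,\ I\to\{x\}}\ \ell(I)^{-s}\sum_{Z\text{ lap of }g_n\text{ in }I}\ell(g_nZ)^s.$$
This function is upper semicontinuous.

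\begin{prop}\label{main}
If $a_s$ is finite on $K$, then $H\leq\sup_\mu\int\log a_s\,d\mu$, where $\mu$ ranges over the ergodic measures of $f$ on $K$.
\end{prop}

\begin{proof}
Otherwise choose $\alpha<H$ larger than this supremum and than $h_{top}(f)$. For large $m$ we have $\prod_{i<m}a_s\circ f^i<e^{m\alpha}/4$ on $K$, since otherwise a limit of empirical measures would give $\log a_s$ an integral at least $\alpha$. Fix such an $m$ and put $\theta=e^{m\alpha}$, $G=g_n^m$. By compactness there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{laps}
\sum_{Z\text{ lap of }G\text{ in }I}\ell(GZ)^s\leq\frac\theta2\,\ell(I)^s\qquad\text{if }\ell(I)\leq\delta\text{ and }I\cap U_n\neq\emptyset.
\end{equation}

Decreasing $\delta$, cut $M$ into finitely many open \emph{cells} of $\ell$-length $\delta$. A \emph{piece} is an open subinterval $I$ of a cell, and its weight is $w(I)=(\ell(I)/\delta)^s\geq|I|/\delta$. If $I$ meets $U_n$, its \emph{children} are the pieces into which the cells cut the intervals $G(Z)$, where $Z$ is a lap of $G$ in $I$; they are counted with multiplicity. Other pieces have no children.

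Each lap gives at most two children which are not cells. By \eqref{laps} these have total weight at most $\theta w(I)$. Moreover at most $\theta w(I)$ laps give a cell, and each gives at most $\theta^{1/s}$ cells. Let $T_{n,j}(A,A')$ count the descendants of the cell $A$ in generation $j$ which are equal to the cell $A'$ and have no cell as an intermediate ancestor. Then $T_{n,j}(A,A')\leq\theta^{j+1/s}$. We may assume that each integer matrix $T_{n,j}$ equals a fixed matrix $T_j$ for large $n$. For $e^{-mH}<z<1/\theta$ we get
$$T_n(z):=\sum_{j\geq1}T_{n,j}z^j\longrightarrow T(z):=\sum_{j\geq1}T_jz^j.$$

Let $w_l$ be the total weight of the descendants of all cells in generation $l$. Sorting them by their last ancestor which is a cell, we find
$$\sum_lw_lz^l\leq\frac1{1-z\theta}\sum_{i\geq0}\sum_{A,A'}T_n(z)^i(A,A').$$
By Lemma \ref{var} the left side diverges for large $n$. So $T_n(z)$, and hence $T(z)$, has spectral radius at least one. For $z<z'<1/\theta$, some truncation $\sum_{j\leq j_0}T_j(z')^j$ then has spectral radius larger than one, and the sum of the traces of its powers diverges. As $z'\theta<1$, there are a cell $A$ and an integer $l$ such that more than $\theta^l$ loops at $A$ have total duration $l$ and steps of duration at most $j_0$.

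For all large $n$, these loops form a horseshoe of $g_n^{ml}$ on the fixed interval $\overline A$, with more than $\theta^l$ branches. Passing to the limit we obtain such a horseshoe for $f^{ml}$. Thus $h_{top}(f)>\alpha$, a contradiction.
\end{proof}

\subsection{Proof of the upper bound}

Near a point which is not flat, $g_n$ has at most $k$ laps for large $n$, by Rolle's theorem. If $K$ had no flat point, the choice $E=\emptyset$ would therefore give $a_s=|f'|^s$. Then $H\leq s\log^+\|f'\|_\infty$ for every $s$, which is absurd. So $K$ contains a flat point.

Now take $s=1/r$ and let $E$ be the set of endpoints whose image lies in a screened orbit. Then $f(E)\subset E$ and, as $\partial M$ has at most two points, $\partial M\cap f^{-1}E=E$. Let $x\in K$.

Suppose first that $f(x)\notin E$. We claim that
\begin{equation}\label{cob}
a_s(x)=\left(|f'(x)|\,\psi(f(x))/\psi(x)\right)^s.
\end{equation}
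This is clear if $f'(x)\neq0$ or $r=1$. Otherwise we use the classical bound for the $1/r$-variation of a $C^r$ function (compare \cite{LP,DM}). Let $d=\lceil r\rceil-1$ and list finitely many laps $Z_1<Z_2<\cdots$ of $g_n$ in $I$. The convex hull $I_i$ of $Z_i,\dots,Z_{i+d}$ contains $d$ zeros of $g_n'$, hence a zero of each of $g_n',\dots,g_n^{(d)}$. So $|g_nZ_i|\leq C|I_i|^r$, while $\sum_i|I_i|\leq(d+1)|I|$. Treating the last $d$ laps separately, we get
$$\sum_Z|g_nZ|^{1/r}\leq d\Big(|I|\sup_I|g_n'|\Big)^{1/r}+C'|I|.$$
This is $o(|I|^{1/r})$ when $f'(x)=0$, which proves \eqref{cob}.

Suppose now that $f(x)\in E$. Then $x$ is not flat, by the definition of screening. If $f'(x)\neq0$, then $x\in E$ and $\dist(g_n(y),E)\geq(|f'(x)|-o(1))\dist(y,E)$ near $x$. Hence
\begin{equation}\label{half}
a_s(x)\leq|f'(x)|^{s/2}.
\end{equation}
If $f'(x)=0$, then $k\geq2$. Let $C$ bound $|g_n'|$ and $|g_n''|$. Taylor's formula at $y$, with increments $\pm\dist(y,\partial M)|g_n'(y)|/C$, gives the following form of Glaeser's inequality \cite{Gl}:
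$$g_n'(y)^2\dist(y,\partial M)\leq2C\dist(g_n(y),\partial M).$$
Thus $|g_n'|\,\psi\circ g_n\leq C'\psi$ near $x$. As the number of laps is bounded, $a_s(x)<\infty$.

So Proposition \ref{main} applies. Let $\mu$ be ergodic on $K$. If $\mu$ is carried by a screened orbit, this orbit differs from $K$, so it has no critical point by Fact 0, and \eqref{half} holds on it. Otherwise \eqref{cob} holds almost everywhere, and $\int\log a_s\,d\mu=s\lambda(\mu)$ by the ergodic theorem and recurrence. In both cases $\int\log a_s\,d\mu\leq\lambda_K(\mu)/r$. Therefore $H\leq R_k(f)/r$.

\section{A connecting lemma for circuits}

In this section and the next we fix a circuit $K=\lim\xi^n$ which contains a flat point and carries an ergodic measure $\mu$ with $\lambda(\mu)>0$. Then $K$ is not a periodic orbit, and by Fact 0 it has no periodic critical point.

In the setting (S), a \emph{small perturbation} is one which is $C^r$ small. In the setting (W) it is $C^k$ small, with $C^r$ norm bounded in terms of $f$ and $r$. Let $\beta_\rho$ be a standard bump function, equal to $1$ on the closed $\rho$-neighborhood of a point and supported in its open $2\rho$-neighborhood. If the $k$-jet of a $C^r$ function $\varphi$ vanishes at this point, then $\beta_\rho\varphi$ is a small perturbation as $\rho\to0$; in (S) we require $\varphi$ to be a limit of smooth functions. The same holds for $a\beta_\rho$ if $a=o(\rho^r)$ in (S), or $a=O(\rho^r)$ in (W).

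On the circle, intervals are understood as intervals of $\mathbb{R}$ up to integer translation, and inequalities refer to suitable lifts.

\subsection{Preliminaries}

Let $M^*$ be $M$ minus the endpoints which are mapped to interior points. We may assume that
\begin{equation}\label{red}
f(M)\subset M^*.
\end{equation}
Indeed, extend $f$ by its Taylor polynomials, and move slightly outwards each endpoint whose orbit leaves $\partial M$. If both move and one is mapped to the other, move the former much less than the latter. The new interval is mapped into itself and satisfies \eqref{red}. The circuit $K$, its flat points, its screened orbits and its exponents are unchanged. After an affine rescaling the new map is a small perturbation of $f$, and it suffices to perturb that map.

A \emph{transitive set} is a set $\Sigma=\omega(x)$ with $x\in\Sigma$. Let $\widehat K$ be the union of $K$ and of the transitive sets which meet $K$ in an infinite set.

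\medskip
\textbf{Fact 1:} Let $F$ be a forward invariant finite union of compact intervals. If $F$ contains infinitely many points of a transitive set, it contains that set. In particular $K\subset F$ implies $\widehat K\subset F$.
\medskip

Indeed one of these points is interior to $F$, so the dense orbit enters $F$. The next lemma is a one-dimensional form of Katok's closing lemma \cite{Ka}.

\begin{lem}\label{katok}
Let $\nu$ be a nonatomic ergodic measure and $0<\epsilon<\lambda(\nu)$. Assume that $r>1$, or that the support of $\nu$ has no critical point. There are a repelling periodic point $q$ with $|\lambda(q)-\lambda(\nu)|<\epsilon$ and an open interval $T\ni q$, disjoint from $\partial M$, such that $\nu(T)>0$, $T\subset W^u(q)$, and every interval of positive measure has an iterate containing $T$.
\end{lem}

\begin{proof}
Extend $f$ to a neighborhood of $M$. There is a function $\varrho$ with $\log\varrho\in L^1(\nu)$ such that $\log|f'|$ varies by at most $\epsilon/2$ on the $\varrho(x)$-neighborhood of almost every $x$: take a small multiple of a power of $|f'|$ in the first case, and a constant in the second. Choose a typical backward orbit $(x_{-n})_{n\geq0}$ in the natural extension. It equidistributes to $\nu$, and
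$$|(f^n)'(x_{-n})|=e^{n\lambda(\nu)+o(n)},\qquad\varrho(x_{-n})=e^{o(n)}.$$
By induction, on a small interval $T$ centered at $x_0$ there are inverse branches $\varphi_n$ of $f^n$ with $\varphi_n(x_0)=x_{-n}$ and $\big|\log|\varphi_n'|+n\lambda(\nu)\big|\leq n\epsilon/2+o(n)$. Their images stay in $M$, because by \eqref{red} each endpoint either has its whole orbit in $\partial M$ or is at positive distance from $f(M)$.

When $n$ is large and $x_{-n}$ is close to $x_0$, the map $\varphi_n$ is a contraction of $T$ into itself. Let $q$ be its fixed point. The last assertion holds because every interval of positive measure contains some $\varphi_j(T)$.
\end{proof}

A repelling periodic point $q$ is \textbf{attached} to $K$ if it belongs to $K$, or if it is given by Lemma \ref{katok} for a measure carried by $K$ or by one of the transitive sets defining $\widehat K$. In the second case, by Fact 1, $q$ belongs to every forward invariant finite union of intervals whose closure contains $K$. In both cases $W^u(q)$ meets $K$; for a measure on a transitive set, apply Fact 1 to $\overline{W^u(q)}$.

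\subsection{Unfoldings}

Let $\Omega_m^+$ be the set of points of $M\setminus\partial M$ having a neighborhood on which $(f^m)'>0$ and $0\leq f^m-\id<1/4$, and in which every interior point of $\{f^m=\id\}$ belongs to $N^+$. Define $\Omega_m^-$ symmetrically. These open sets are disjoint, because $N^+\cap N^-=\emptyset$. We think of them as carrying a direction.

Let $f^m(q)=q$ and $(f^m)'(q)>0$. Near $q$, the sets $\Omega_m^\pm$ do not change when $m$ is replaced by a multiple. Moreover $f$ maps them to the corresponding sets near $f(q)$, respecting directions. Put
$$D=\bigcup_m\{q\in\Omega_m^+\cup\Omega_m^-:\ f^m(q)=q\}.$$
This is an invariant set of periodic points, none of which is repelling.

\medskip
\textbf{Fact 2:} Let $I$ be a compact interval on which $(f^m)'>0$ and $|f^m-\id|<1/4$, and let $a<b$. If infinitely many $\xi^n$ have an $m$-string in $I$ going from a point $\leq a+o(1)$ to a point $\geq b-o(1)$, then $(a,b)\subset\Omega_m^+$.
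\medskip

Indeed, strings with small errors cannot cross to the right a point $y$ with $f^m(y)<y$, and the condition on $N^+$ holds by definition.

We consider three kinds of conditions on a map $g$ close to $f$, together with their mirror images. Call $g$ \emph{regular} at $x$ if $g'(x)\neq0$, or if $x\notin\partial M$, $g(x)\in\partial M$ and $|g(y)-g(x)|\geq\tau(y-x)^2$ near $x$ for some $\tau>0$.
\begin{itemize}
\item[(U1)] Given $x\in M^*$ with $f(x)\notin D$: $g(x)=f(x)$ and $g$ is regular at $x$. We then say that $x$ is \emph{pinned}.
\item[(U2)] Given a compact interval $J\subset\Omega_m^+$: $g^m>\id$ on $J$.
\item[(U3)] Given $q=f^m(q)\notin D\cup\partial M$ and $J=(q,b]\subset\Omega_m^+$: the orbit of $q$ is pinned, $(g^m)'(q)>1$, and $g^m>\id$ on $J$.
\end{itemize}
If $x$ is pinned, $g$ maps neighborhoods of $x$ to neighborhoods of $f(x)$ in $M$. If $g$ satisfies a finite list of conditions, so does every map sufficiently $C^1$ close to $g$ for which the required points are still pinned. To \emph{regularize} a map at a critical point $x$ means to add $\pm t(y-x)\beta(y)$, or $\pm t(y-x)^2\beta(y)$ when $x$ is interior and its image is not. Here $t$ is small, $\beta$ is a bump function at $x$, and the sign keeps the values in $M$.

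\begin{lem}\label{unf}
For every finite list of conditions there are a smooth vector field $u$, with flow $\phi_t$, and a smooth function $w$, such that $g_t=\phi_t\circ f+tw$ satisfies the list for all small $t>0$. This remains true, with the same bound on $t$, if $u$ is multiplied by a smooth function with values in $(0,1]$.

Moreover $g_t$ can be joined, by a segment of arbitrarily small perturbations satisfying the list, to a $C^\infty$ map with nondegenerate critical points.
\end{lem}

\begin{proof}
Let $m$ be a common multiple of the integers $m_J$ associated with the listed intervals $J$. Let $Q$ be the union of the orbits of the fixed points of $f^{m_J}$ in the sets $\overline J$. It is compact and contains no critical point and no endpoint. The set $Q\setminus D$ consists of the finitely many orbits appearing in (U3).

Take an open neighborhood $U$ of $Q$ which avoids $\partial M$ and those images of pinned points which are not in $Q$. Let $u_0$ be smooth, positive on $U\cap\Omega_m^+$, negative on $U\cap\Omega_m^-$, and vanishing with its derivative elsewhere. Let $u$ be obtained by adding to $u_0$ a term $(y-q)\beta(y)$ near each $q\in Q\setminus D$. The other points of $Q$ close to such a $q$ lie on iterates of the intervals of (U3), on a side where $u_0$ points away from $q$. So if the bumps have small supports, $u$ has the sign of $u_0$ on $Q\cap D$. The flow fixes the images of the pinned points. Finally let $w$ be the sum of the regularizing terms at the pinned critical points, with small supports disjoint from $Q$.

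Then (U1) holds. In (U3) we have $(f^{m_J})'(q)\geq1$, so $(g_t^{m_J})'(q)>1$. Let $J\subset\Omega^+_{m_J}$ be listed and let $q\in\overline J$ be fixed by $f^{m_J}$. Transport the orientation at $q$ along its orbit by $f$. Then $u$ points forwards near each $f^i(q)$ if $q\in J$, and on the forward side of each $f^i(q)$ if $q$ is the initial point in (U3). By monotonicity, $g_t^{m_J}>f^{m_J}\geq\id$ at the points of $J$ near $q$. Away from such points $q$, the function $f^{m_J}-\id$ has a positive lower bound on $J$. This proves (U2) and (U3). Only the sign of $u$, an upper bound for $|u|$, and the sign of $u'$ on $Q\setminus D$ were used.

For the last assertion, replace $g_t$ near each pinned point by its Taylor polynomial of degree $k$, using a cut-off. If $k=1$, restore a small quadratic term at the pinned interior points mapped to $\partial M$. Away from the pinned points, push the graph off $\partial M$ and approximate it by a smooth Morse function. The points remain pinned along the segment from $g_t$ to the resulting map, so the whole list remains satisfied.
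\end{proof}

\subsection{Spreading along the circuit}

We first describe how the circuit leaves an invariant union of intervals.

\begin{lem}\label{exit}
Let $F$ be a forward invariant finite union of nondegenerate compact intervals. Assume that $x_*\in K\cap F$ and $K\not\subset F$. Then there is a periodic point $q\in\partial F\setminus\partial M$, of period $m$, such that, up to symmetry, $F$ lies locally to the left of $q$ and $(q,b]\subset\Omega_m^+$ for some $b>q$. If moreover $x_*\notin\Or(q)$ and $F\cap f^{-1}\Or(q)=\Or(q)$, then $q\in D$.
\end{lem}

\begin{proof}
Here $\partial F$ is the boundary of $F$ in $M$. Consider the finitely many periodic orbits $O\subset K\cap\partial F$. By Fact 0, $f$ is a local diffeomorphism along them, and it maps inner sides to inner sides. Choose for each a small open neighborhood $U_O$, made of one interval around each point, whose closure avoids $x_*$ if $x_*\notin O$. Then take $\delta>0$ much smaller.

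Follow $\xi^n=(x_i)$ from a point $x_0$ tending to $x_*$ until the first time $\tau$ when its distance to $F$ exceeds $\delta$. Let $\sigma<\tau$ be the last time when it is in $F$, or $\sigma=0$ if there is none. For $\sigma<i\leq\tau$ the point $x_i$ is outside $F$ and within $O(\delta)$ of a point $y_i\in\partial F$. As $\delta$ is small, $y_{i+1}=f(y_i)$. For fixed $j\geq1$ we have $x_{\sigma+j}-y_{\sigma+j}\to0$, and so $\tau-\sigma\to\infty$. Along a subsequence, for some fixed $j$, the point $y_{\sigma+j}$ is therefore a given point $q$ of one of the orbits $O$. The $m$-string starting at time $\sigma+j$ goes from $q+o(1)$ to a definite distance on the outer side. Fact 2 gives the first assertion.

Under the additional assumptions, $f(F\setminus U_O)$ is at some distance $2\kappa>0$ from $O$, independent of $\delta$. We may assume that $\delta$ is much smaller than $\kappa$. At its last entrance into $U_O$ before time $\sigma+j$, the pseudo-orbit is then at distance at least $\kappa$ from $O$. It is within $\delta$ of $F$, hence on the inner side. It stays in $U_O$ until time $\tau$. So an $m$-string crosses a fixed neighborhood of $q$, and $q\in D$ by Fact 2.
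\end{proof}

Let $B$ be an interval, open in $M$, and $\Or_g(B)=\bigcup_{n\geq0}g^n(B)$. A compact set is \textbf{reached} from $B$ if there is a finite list of conditions such that $\Or_g(B)$ is a neighborhood of this set for every $g$ which satisfies the list and is sufficiently $C^1$ close to $f$. We call $B$ a \textbf{seed} if it contains a compact interval $B_0\subset M^*$ such that no iterate $f^n(B_0)$ is a point, two of these iterates meet each other, and one of them meets $K$. For example, every neighborhood of an attached periodic point contains a seed.

\begin{prop}\label{spread}
Let $B$ be a seed. Every attached periodic point is reached from $B$. Every nonperiodic point $c\in\widehat K$ is reached from $B$, with a list in which $c$ is not pinned.
\end{prop}

\begin{proof}
Call a nondegenerate interval $J\subset M^*$ \emph{accessible} if each compact subinterval of $J$, possibly a point, is reached, provided it contains no endpoint of $J$ lying in $D$. Clearly $B_0$ is accessible.

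\medskip
\underline{\textit{Step 1:}} Four rules.

(i) \emph{If $J$ is accessible and $f(J)$ is nondegenerate, then $f(J)$ is accessible.} Let $I'\subset f(J)$ be a subinterval as in the definition, and let $y$ be an endpoint of $I'$. If $y$ is not an endpoint of $f(J)$, choose $x$ interior to $J$ with $f(x)$ strictly beyond $y$. Otherwise $y\notin D$; choose $x\in J$ with $f(x)=y$, so that $x\notin D$, and pin it. The interval between the two chosen points is reached, and $g$ maps its neighborhoods to neighborhoods of $I'$.

(ii) \emph{If $q=f^m(q)\in\Omega_m^+$ and some $(q-\eta,q)$ is accessible, then a neighborhood of $q$ is reached.} Take $q-\eta<a<a'<q<b$ with $[a,b]\subset\Omega_m^+$ and $f^m(a)<a'$, and impose (U2) on $[a,b]$. As $\Or_g(B)$ contains $[a,a']$ and $g^m(a)<a'$, it contains $[a',g^m(a')]$. The successive images of this interval cover $[a',b]$.

(iii) \emph{If $q$ is as in {\rm(U3)} and is reached, then some $[q,q+\eta]$ is reached.} Indeed, under (U3) the iterates of any neighborhood of $q$ cover $[q,b]$.

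(iv) \emph{The union of two accessible intervals which meet is accessible.} This is immediate unless they meet only at a point of $D$. In that case (ii) or its mirror image applies to one of them.

\medskip
\underline{\textit{Step 2:}} A maximal family.

Consider the sequences $(J_n)_{n\geq0}$ of accessible intervals with $f^n(B_0)\subset J_n$ and $\bigcup J_n\subset B_0\cup f(\bigcup J_n)$. By (i), $(f^n(B_0))_n$ is one of them. By (iv), their termwise union $(W_n)_n$ is again one of them, and so it is the largest. Maximality, (i) and (iv) show that $f(W_n)\subset W_{n+1}$, and that $W_n=W_{n'}$ whenever these intervals meet. Since $B$ is a seed, there are only finitely many distinct $W_n$. Their union $W$ satisfies $W=B_0\cup f(W)$.

The set $Y=\overline W\setminus W$ is finite. Since $\overline W=B_0\cup f(\overline W)$, each point of $Y$ has a preimage in $\overline W$, and all such preimages lie in $Y$. Hence $f$ permutes $Y$, and
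\begin{equation}\label{Y}
\overline W\cap f^{-1}\Or(q)=\Or(q)\qquad\text{for all }q\in Y.
\end{equation}

\medskip
\underline{\textit{Step 3:}} $K\subset\overline W$.

Otherwise apply Lemma \ref{exit} to $F=\overline W$ and a point $x_*\in K\cap W$. By \eqref{Y}, the resulting point $q$ belongs to $D$ or to $W\setminus D$. By (ii) in the first case, by (iii) in the second, and then by (iv), there are $n$ and $J=[q,q+\eta]$ such that $W_n\cup J$ is an accessible interval. As $J\subset f^m(J)$, we may add $f^i(J)$ to $W_{n+i}$ for $0\leq i<m$. This contradicts maximality.

\medskip
\underline{\textit{Step 4:}} Conclusion.

A repelling periodic point of $K$ is not in $Y$, by Fact 0 and \eqref{Y}, so it is in $W$. The other attached points are in $W$, as observed after Lemma \ref{katok}. By Fact 1, $W$ contains the nonperiodic points of $\widehat K$. All these points lie outside $D$, so they are reached.

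Finally, repeat the proof with the condition (U1) at $c$ forbidden. Nonperiodic points were pinned only in rule (i), when they were already reached. So if $c$ were not reached in the restricted sense, the whole argument would still apply and would show that it is.
\end{proof}

\subsection{Returning from a flat point}

A neighborhood of a flat critical value may be a wandering interval, and then it is not a seed. To handle this we use two known theorems. A cycle of intervals of period $l$ is a union of $l$ disjoint compact intervals which are cyclically permuted.

\begin{thm}[Blokh \cite{Bl}; see {\cite[Section 2]{RS}}]\label{blokh}
Let $f:M\to M$ be continuous with a periodic point. An infinite $\omega$-limit set of $f$ is contained either in the intersection of a decreasing sequence of cycles of intervals whose periods tend to infinity, or in a transitive set with positive entropy.
\end{thm}

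\begin{thm}[\cite{MMS}]\label{mms}
Let $g:M\to M$ be $C^\infty$ with nondegenerate critical points. If the iterates of a nondegenerate interval are pairwise disjoint, they converge to a periodic orbit.
\end{thm}

\begin{prop}\label{return}
Let $p$ be attached to $K$. There is a nonperiodic flat point $c\in\widehat K$, belonging to $K$ if $r>1$, with the following property. For every open interval $B\ni f(c)$ and every finite list of conditions, some arbitrarily small perturbation $g$ of $f$ satisfies the list and $p\in\Or_g(B)$.
\end{prop}

\begin{proof}
We always pin $\Or(p)$ and $\partial M\cap M^*$. If $B$ is a seed, Proposition \ref{spread} and Lemma \ref{unf} provide $g$.

Start with a flat point $c_0\in K$ and let $X=\omega(c_0)$. If $X$ contains a flat point $c$, then $c$ is not periodic, so the orbit of $c_0$ is infinite. Every neighborhood of $f(c)$ contains two points of this orbit, so every $B$ is a seed and we are done. Similarly, suppose that $r=1$ and that $X$ is infinite and lies in a transitive set $\Sigma$ containing a critical point $c$. Then $c$ is flat and nonperiodic. Every neighborhood of $f(c)$ contains two points of a dense orbit of $\Sigma$, and by Fact 1 every $B$ is a seed.

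In the remaining cases let $c$ be the last flat point in the orbit of $c_0$. Put $v=f(c)$ and $v_n=f^n(v)$, and take a compact interval $B_0\subset B\cap M^*$ which is a neighborhood of $v$. No $v_n$ is flat, so no iterate of $B_0$ is a point. We may thus assume that these iterates are pairwise disjoint.

\medskip
\underline{\textit{Case 1:}} $X$ is a periodic orbit $\Or(q)$, of period $m$.

By Fact 0, $f^m$ is a local diffeomorphism at $q$. The orbit of $v$ converges to $\Or(q)$ without landing on it, so one side of $q$, say the left, is attracted to $q$. The pseudo-orbits must escape on the other side. So $f^m$ is increasing near $q$, and Fact 2 shows that $q\in\Omega_m^+$. Let $J\subset\Omega_m^+$ be a small compact neighborhood of $q$. Its interior is a seed. Add to the list (U2) on $J$ and the conditions under which $p$ is reached from $\Int J$.

Let $U$ be a much smaller neighborhood of $\Or(q)$, disjoint from $\Or(p)$. Let $\beta$ be a bump function supported in $U$ and equal to $1$ on $\Or(q)$. Fix a small $t$ and let $G_\sigma$ be the map of Lemma \ref{unf} built with the field $(1-\sigma\beta)u$, for $0\leq\sigma\leq1$. It satisfies the list if $\sigma<1$, and $G_1^m(q)=q$. Also $G_\sigma(x)=G_0(x)$ unless $G_0(x)\in U$.

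Some $z\in J$ is eventually mapped to $p$ by $G_0$. Pulling it back by $G_0^m|_J$, we may assume $z\leq q$, so that its orbit visits $U$. Within $m$ steps after its last visit, this orbit is at a point $z'\in J$ near $q$. We have $z'>q$, as otherwise it would visit $U$ again. The forward orbit of $z'$ is the same for all $G_\sigma$ and contains $p$.

Fix, before choosing $t$, an integer $n$ with $v_n\in\Int J$ and $v_n<q$. Then $G_\sigma^n(v)$ has the same properties. The first $j$ with $G_\sigma^{n+jm}(v)\geq z'$ is finite for $\sigma<1$ and tends to infinity as $\sigma\to1$. It is locally constant unless equality holds. So for some $\sigma<1$ the orbit of $v$ passes through $z'$, and we take $g=G_\sigma$.

\medskip
From now on $X$ is infinite. Let $\Gamma\subset M$ satisfy $f^{-1}\Gamma\subset\Gamma$. A \emph{gap} is the closure of a component of $M\setminus\Gamma$, and $f$ maps each gap into a gap. For a compact interval $H$, let $\widehat H$ be the union of $H$ and of the gaps which meet it. This adds at most one gap at each end.

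\begin{Claim}
For $\gamma>0$ there are a finite set $\Gamma_0\subset\Gamma\setminus\partial M$ and $n_0$ with the following property. Let $n_1\geq n_0$ and $l\geq1$, and for $i\in\mathbb{Z}/l\mathbb{Z}$ let $C_i$ be the closure of $\{v_n:\ n\geq n_1,\ n\equiv i\}$. Suppose that $H_i\supset C_i$ are intervals of length at most $1-\gamma$, with endpoints in $C_i$, whose interiors avoid $\Gamma_0$ and all $C_j$ with $j\neq i$. Then $f(\widehat H_i)\subset\widehat H_{i+1}$.
\end{Claim}

\begin{proof}[Proof of the Claim]
As $X$ has no flat point, there is $\kappa>0$ such that every critical point within $2\kappa$ of $X$ belongs to $X$. We also require $2\kappa\|f'\|_\infty<\gamma$. Consider the components of $M\setminus X$ which have both ends in $X$, are longer than $2\kappa$, and meet $\Gamma$. Form $\Gamma_0$ by choosing a point of $\Gamma$ in each. Take $n_0$ such that $2\dist(v_n,X)<\min(\kappa,\dist(\Gamma_0,X))$ for $n\geq n_0$.

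We have $f(C_i)\subset C_{i+1}$. A component $J$ of $H_i\setminus C_i$ avoids $X\subset\bigcup C_j$, so it lies in a component $L$ of $M\setminus X$. If $|J|\leq2\kappa$, then $f$ is monotone on $J$, and $f(J)$ is an arc shorter than $\gamma$ with ends in $C_{i+1}$. So $f(J)\subset H_{i+1}$. Otherwise $J$ stretches from near one end of $L$ to near the other. As $J$ avoids $\Gamma_0$, the component $L$ avoids $\Gamma$. So $f(J)$ lies in a gap which meets $C_{i+1}$. Finally, a gap which sticks out of $H_i$ contains a point of $C_i$, so its image also lies in a gap which meets $C_{i+1}$.
\end{proof}

\underline{\textit{Case 2:}} $X\subset S=\bigcap_jI_j$, for cycles $I_j$ as in Theorem \ref{blokh}.

We show that this cannot happen. We may assume that the components of $I_1$ have length at most $1-\gamma$ for some $\gamma>0$. Apply the Claim with $\Gamma=M\setminus S$. As $S$ has no periodic point, some $I_j$ avoids $\Gamma_0\cup\{p\}$. Since $X$ is infinite, the orbit of $v$ enters $I_j$. Let $l$ be the period of $I_j$ and $H_i$ the hull of $C_i$ in its component of $I_j$, for large $n_1$. Then $F=\bigcup\widehat H_i\subset I_j$ is forward invariant and meets $K$. Its boundary lies in $S\cup\{v_n\}_n$, so it has no periodic point. By Lemma \ref{exit}, $K\subset F$. Since $p$ is attached, $p\in F$, a contradiction.

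\medskip
\underline{\textit{Case 3:}} $X$ lies in a transitive set $\Sigma$ with positive entropy.

Take an ergodic measure $\nu$ of positive entropy on $\Sigma$. It has a positive exponent by Ruelle's inequality \cite{Rue}. If $r=1$, we have already reduced to the case where $\Sigma$ has no critical point. So Lemma \ref{katok} gives an attached point $q$ and an interval $T$. Let $\Gamma=\bigcup_jf^{-j}(q)$. It meets every interval of positive measure, so we may choose five points of $\Gamma\cap T$. Take $\gamma$ smaller than their mutual distances, and let $\Gamma_1$ consist of these points and of the set $\Gamma_0$ of the Claim.

Add to the list the pinning of the finite forward orbit of $\Gamma_1$, and the conditions under which $p$ is reached from a small neighborhood $B_q$ of $q$. By Lemma \ref{unf} there is a path $(G_s)_{0\leq s\leq1}$ of small perturbations such that $G_0=f$, each $G_s$ with $s>0$ satisfies the list, and Theorem \ref{mms} applies to $G_1$.

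Suppose that $G_s^n(x)=q$ for some $s>0$, $x\in B_0$ and $n$. The orbit of $x$ avoids $\partial M$, since otherwise it would stay there. Regularize $G_s$ at the critical points of this finite orbit. The resulting map $g$ satisfies the list, and $g^n(B)$ is a neighborhood of $q$. So $\Or_g(B)$ contains $B_q$, hence $p$, and we are done.

It remains to exclude that $B_0$ avoids $\Gamma(s)=\bigcup_jG_s^{-j}(q)$ for every $s$; for $s=0$ it does, as its iterates are disjoint. Assume this. Say that $n$ and $n'$ are \emph{linked} if, for some $s$, the points $G_s^n(v)$ and $G_s^{n'}(v)$ lie in the same component of $M\setminus\Gamma(s)$. Then $n+1$ and $n'+1$ are linked too.

Some distinct integers are linked at $s=1$. This is clear if two iterates $G_1^n(B_0)$ meet. Otherwise the orbit of $v$ converges, without landing on it, to a periodic orbit of some period $m$, which cannot be $\Or(q)$. For large $n$ the whole interval between $G_1^n(v)$ and $G_1^{n+2m}(v)$ converges to this orbit, so $n$ and $n+2m$ are linked. The equivalence relation generated by linking is thus nontrivial and invariant under $n\mapsto n+1$. Beyond some $n_1\geq n_0$ it is therefore congruence modulo some $l$.

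Since $\Gamma_1\subset\Gamma(s)$, each curve $s\mapsto G_s^n(v)$ stays in one component of $M\setminus\Gamma_1$, which is the same for equivalent integers. Curves of inequivalent integers never meet, so their order in such a component does not depend on $s$. If $n,n'$ are linked at $s$ and $j$ is not equivalent to them, then $G_s^j(v)$ is not between $G_s^n(v)$ and $G_s^{n'}(v)$. Hence $v_j$ is not between $v_n$ and $v_{n'}$. It follows that the hulls $H_i$ of the sets $C_i$, taken in the closures of these components, satisfy the assumptions of the Claim.

The invariant set $\bigcup\widehat H_i$ contains $X$, hence $\Sigma$ by Fact 1. So some $\widehat H_i$ has positive measure, and then some $\widehat H_j$ contains $T$. But a point of $\Gamma_1\cap\widehat H_j$ is an endpoint of $H_j$ or the outer endpoint of one of the two added gaps. There are at most four such points, while $T$ contains five. This contradiction ends the proof.
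\end{proof}

\section{Proof of the Main Theorem}

\subsection{Horseshoes near a plateau}

We say that $g$ has a \textbf{plateau tangency} at a repelling periodic point $p$ if $g$ has a constant value $v$ on a compact interval $P$ whose interior meets $W^u(p)$, and if $g^n(v)=p$ and $(g^n)'(v)\neq0$ for some $n\geq0$. This is a homoclinic tangency of every order.

In this situation the orbit of $v$ avoids $P$. Let $B_p$ be a small neighborhood of $p$, and let $j$ be the first integer such that $g^j(B_p)$ meets $\Int P$. As $g^j(B_p)$ also meets $\Or(p)$, a subinterval of $B_p$ is mapped by $g^j$ onto a nondegenerate compact interval $P'\subset\Int P$. Perturbations supported in $P'$ do not affect $g^j|_{B_p}$.

\begin{lem}\label{wiggle}
If $g$ has a plateau tangency at $p$, there are maps $g_b\to g$ in $C^r$ with $\liminf_{b\to\infty}h_{top}(g_b)\geq\lambda(p)/r$.
\end{lem}

\begin{proof}
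Let $\beta$ be a bump function supported in $P'$ and $a=b^{-r}/\log b$. Put $g_b(x)=g(x)+a\beta(x)\sin(bx)$, with $\pm\sin^2$ in place of $\sin$ if $v\in\partial M$. Then $g_b\to g$. The interval $P'$ contains at least a constant times $b$ disjoint intervals whose images cover the $a$-neighborhood of $v$ in $M$. Since $(g^n)'(v)\neq0$, each covers $B_p$, and then $P'$, after $(1+o(1))\log(1/a)/\lambda(p)$ steps. This horseshoe gives entropy $\lambda(p)/r-o(1)$.
\end{proof}

In view of Section 2, Lemma \ref{wiggle} and the lower semicontinuity of the entropy, the Main Theorem follows from the next statement, applied to all $K$ and $\mu$.

\begin{prop}\label{tang}
There are arbitrarily small perturbations of $f$ having a plateau tangency at a periodic point whose exponent is arbitrarily close to $\lambda_K(\mu)$.
\end{prop}

\subsection{Creating the tangency}

We postpone to Subsection \ref{C1} the case where $r=1$ and the support of $\mu$ contains a critical point. In the other cases there is an attached point $p$ with $\lambda(p)$ as close to $\lambda(\mu)$ as we like: either $\mu$ is carried by $\Or(p)$, or Lemma \ref{katok} applies and $p\notin\partial M$.

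If $\Or(p)\subset\partial M$ is not screened, let $c\in K$ be a flat point with $f(c)\in\partial M$ and $f^2(c)\in\Or(p)$. Otherwise let $c$ be given by Proposition \ref{return}. By Proposition \ref{spread} there is a list $\mathcal L$, which pins $\Or(p)$ but not $c$, such that $c\in W^u_g(p)$ for all $g$ close to $f$ satisfying $\mathcal L$.

Let $V$ be the open $2\rho$-neighborhood of $c$. For small $\rho$, the list $\mathcal L$ is not affected by modifications in $V$ of maps close to $f$, provided they stay close to $f$. Indeed $c$ is neither pinned nor in the set $Q$ of Lemma \ref{unf}, and away from $Q$ the inequalities in (U2) and (U3) hold for all maps near $f$.

As $c$ is flat, $f(\overline V)$ lies in an open interval $B$ around $f(c)$ of length $o(\rho^r)$ in (S), or $O(\rho^r)$ in (W). By Proposition \ref{return} there is a perturbation $g$, small even in terms of $\rho$, which satisfies $\mathcal L$, pins $\partial M\cap M^*$, maps $V$ into $B$, and has $g^n(v)=p$ for some $v\in B$. Choose $v$ with $n$ minimal. Then its orbit avoids $V$. In the unscreened boundary case we simply take $g$ from Lemma \ref{unf} and $v=f(c)$.

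Now replace $g$ by $(1-\beta_\rho)g+\beta_\rho v$, where $\beta_\rho$ is centered at $c$. This is a small perturbation of $f$ satisfying $\mathcal L$. It is equal to $v$ on the closed $\rho$-neighborhood $P$ of $c$, we have $c\in W^u_g(p)$, and the orbit of $v$ is unchanged.

If this orbit meets $\partial M$, it stays there. So if $p\notin\partial M$, regularizing $g$ at the critical points of the orbit of $v$ yields a plateau tangency at $p$. In the unscreened boundary case this orbit consists of pinned endpoints, and we already have one. In both cases $\Or(p)$ is pinned, so its exponent has hardly changed.

\subsection{Screened orbits}

Suppose that $\Or(p)$ is screened, with period $m$. By Fact 0, $K$ contains an interior point $y$ with $f(y)\in\partial M$ and $f^2(y)\in\Or(p)$. It is critical and not flat, so $k\geq2$. In particular $c\in K$. Moreover $v\notin\partial M$, since otherwise $v=f(c)$ and $\Or(p)$ would not be screened. After regularization, the orbit of $v$ therefore contains exactly one critical point, namely its last interior point, and this critical point is nondegenerate.

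Define $B_p$, $j$ and $P'$ as before Lemma \ref{wiggle}. By Sard's theorem there is an inverse branch of $g^j$ from a small interval $T\subset P'$ into $B_p\setminus\{p\}$. Regularize $g$ at the midpoint $x_*$ of $T$, keeping it constant on another interval $P''\subset P'\setminus T$. Then $g^{n+1}$ has a nondegenerate critical point at $x_*$, with value $p$.

Compose the inverse branch of $g^j$ with $l$ inverse iterates of $g^m$ at $p$, and then with an inverse branch of $g^{n+1}$ beside $x_*$. Let $\lambda$ be the exponent of $p$ for $g$. After the first two operations, the distance to $p$ and the derivative are both $e^{-lm\lambda+o(l)}$. The third takes a square root. So for large $l$ we get a contraction of $T$ into itself, with derivative $e^{-lm\lambda/2+o(l)}$. Its fixed point $p_l$ is a repelling periodic point, $p_l\to x_*$, and $\lambda(p_l)\to\lambda/2$.

The orbit of $p_l$ avoids $P''$. Its unstable manifold contains $T$, hence $B_p$, hence $P''$. Move the value of $g$ on the middle part of $P''$ from $v$ to the nearby value $g(p_l)$. This gives a plateau tangency at $p_l$, as required.

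\subsection{The remaining case for $r=1$}\label{C1}

Assume that $r=1$ and that the support of $\mu$ contains a critical point. Then $\mu$ is nonatomic. We use a simple version of Ma\~n\'e's ergodic closing argument \cite{Ma}. Fix $\delta>0$. For large $n_0$, the set
$$A=\Big\{x:\ 0<|f'(x)|<\delta,\ \Big|\tfrac1n\log|(f^n)'(x)|-\lambda(\mu)\Big|<\delta\text{ for all }n\geq n_0\Big\}$$
has positive measure. Take a typical $y\in A$ and let $V_\rho$ be its $\rho$-neighborhood. Then $y$ is not periodic, $y$ and $f(y)$ are interior, $y$ is a $\mu$-density point of $A$, and $\liminf_{\rho\to0}\mu(V_\rho)/\rho>0$. So for arbitrarily small $\rho$,
$$\mu(V_\rho)\geq\tfrac13\mu(V_{2\rho}),\qquad\mu(A\cap V_{2\rho})>\tfrac23\mu(V_{2\rho}).$$
The first return map to $V_{2\rho}$ preserves the measure. Hence some $x\in A\cap V_{2\rho}$ has its first return $p=f^n(x)$ in $V_\rho$, and $n\to\infty$ as $\rho\to0$.

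The map $g=f+(f(x)-f(p))\beta_\rho$, with $\beta_\rho$ centered at $y$, is $O(\delta)$-close to $f$ in $C^1$. The point $p$ is periodic for $g$, with multiplier $(f^n)'(x)f'(p)/f'(x)$. For small $\delta$ and then small $\rho$, its exponent is within $2\delta$ of $\lambda(\mu)$, and the multiplier exceeds $5$ in modulus.

For very small $\eta$, replace $g$ by $(1-\beta)g+\beta g(p)$, where $\beta$ is supported in $[p+\eta,p+4\eta]$ and equals $1$ on $P=[p+2\eta,p+3\eta]$. This changes $g$ by $O(\delta)$ in $C^1$. As $g^n[p-\eta,p+\eta]\supset P$, we have a plateau tangency at $p$. This completes the proofs of Proposition \ref{tang} and of the Main Theorem. \qed

\section{Proof of Proposition \ref{holder}}

Since $r$ is not an integer, the Weierstrass function $\Psi(x)=\sum_n2^{-nr}\cos(2^nx)$ is $C^r$. There is $\kappa>0$ such that, for every $x$ and every polynomial $\Pi$,
\begin{equation}\label{rough}
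\limsup_{y\to x}\frac{|\Psi(y)-\Pi(y)|}{|y-x|^r}\geq\kappa.
\end{equation}
This is classical. To see it, integrate $(\Psi-\Pi)(x+2^{-n}t)$ against a Schwartz function of $t$ whose Fourier transform is supported near $1$ and is nonzero at $1$. The modulus of the result is a positive constant times $2^{-nr}$.

Fix $0<p<q<q_1<q_2<c<1$. Choose a $C^r$ function $f_0:[q,1]\to(0,1)$, smooth except at $c$, with these properties:
\begin{itemize}
\item $f_0(q)=q$, $f_0'(q)=1$, $f_0''(q)>0$, $f_0'>0$ and $f_0>\id$ on $(q,q_2]$, $f_0(q_2)>c$, and $f_0'(1)\neq0$;
\item just to the left of $c$, $f_0(x)=p+(c-x)^r$;
\item just to the right of $c$, $f_0(x)=p+\sum_j\beta_j(x)b_j^{-r}\sin(b_jx)$.
\end{itemize}
Here the bump functions $\beta_j$ have disjoint supports converging to $c$, and $\beta_j=1$ on an interval $I_j$. The $b_j$ grow so fast that the sum is $C^r$ and $\log(b_j|I_j|)/\log b_j\to1$.

Take a smooth locally finite partition of unity $(\chi_i)$ of $U=(q_1,1)\setminus\{c\}$, with bounded overlap. Put $f=f_0+\sum_i\chi_i\Psi_i$, where $\Psi_i$ is a far tail of the series $\Psi$. If the tails are far enough, $f$ is $C^r$, takes values in $(0,1)$ and keeps the first property above. We can also ensure that $|f-f_0|\leq b_j^{-r}/2$ on $I_j$ and $f-f_0=o(|x-c|^r)$ at $c$. Note that $f-\Psi$ is smooth on $U$. Let $L=\max_{[q,1]}|f'|$. Extend $f$ smoothly to $[0,q]$ with $f'>0$, $f(p)=p$, $f'(p)>L^r$ and $f>\id$ on $(p,q)$.

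The interval $[0,q]$ is invariant and $f$ is monotone on it, so $h_{top}(f)\leq\log L$. An arbitrarily small smooth perturbation $g$ near $q$ satisfies $g>\id$ on $(p,q_2]$. Then $W^u_g(p)$ contains a neighborhood of $c$. The oscillations on the intervals $I_j$ give horseshoes as in Lemma \ref{wiggle}, so $h_{top}(g)\geq\lambda(p)/r>\log L$. Thus $f$ is a discontinuity point.

Finally let $g=f+u$, with $u$ small in $C^r$, and suppose that $g(y)-g(x)=o(|y-x|^r)$ at some $x$. Then $x\in U\cup\{c\}$, since $g'\neq0$ elsewhere. Near $x$, the function $f$ differs from a polynomial of degree at most $\lfloor r\rfloor$ by at most $(C\|u\|_{C^r}+o(1))|y-x|^r$. This contradicts \eqref{rough} if $x\in U$. If $x=c$, it contradicts $f(y)-p\sim(c-y)^r$ as $y\uparrow c$. So no map near $f$ has a homoclinic tangency of order $r$. \qed

\section*{Appendix}

We give an example with a screened orbit. Let $r\geq2$ and $b>2^r$. Let $F$ be an odd increasing $C^\infty$ lift of a circle map of degree two, such that:
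\begin{itemize}
\item $\max F'=F'(0)=b$ and $F>\id$ on $(0,1/8]$;
\item $F(1/8)=1/4$ and all derivatives of $F$ vanish at $1/8$;
\item $F(1/4)=1/2$, $F'(1/4)>0$ and $F'(1/2)>0$.
\end{itemize}
The relation $f(\sin^2\pi\theta)=\sin^2\pi F(\theta)$ defines a $C^\infty$ unimodal map of $[0,1]$ with entropy $\log2$. We have $f'(0)=b^2$, and every ergodic measure other than $\delta_0$ has exponent at most $\log b$. The flat point $\sin^2(\pi/8)$ is homoclinic to $0$, so they lie in a common circuit. The preimages $0$, $1/2$, $1$ of the endpoints are not flat, so $\{0\}$ is screened. Hence $R(f)=2\log b$, $R_k(f)=\log b$, and in the $C^r$ topology
$$\limsup_{g\to f}h_{top}(g)=\frac{\log b}{r}=\frac{\lambda(0)}{2r}.$$
The entropy jumps, but only to half of the bound \eqref{bur}. This also shows that the lower bound $\lambda(p)/r$ of \cite[Proposition 1.1]{Bu1} can fail when $p$ is an endpoint of the interval.

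\end{document}
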